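\documentclass[twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=1in,bottom=1in,left=1.25in,right=1.25in]{geometry}
\newcommand{\RU}{\mathrm{U}}\newcommand{\GL}{\mathrm{GL}}
\newcommand{\CO}{\mathcal{O}}\newcommand{\CP}{\mathcal{P}}
\newcommand{\CT}{\mathcal{T}}\newcommand{\CW}{\mathcal{W}}
\newcommand{\ff}{\mathfrak{f}}\newcommand{\fg}{\mathfrak{g}}
\newcommand{\bJ}{\mathbf{J}}
\DeclareMathOperator{\val}{val}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\adj}{adj}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title[A local converse theorem with twists of optimal depth]{A Local Converse Theorem for $\RU(N)$ and $\GL_N$\\ with Twists of Optimal Depth}
\author{Claude}
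\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine how deep the twists in the local converse theorem have to be, for the quasi-split group $\RU(N)$ and for $\GL_N$. A generic representation of depth $d$ is determined by its central character and its $\gamma$-factors against supercuspidal representations of rank at most $N/2$ and depth at most $D$, where $D$ is the Farey fraction of order $\lfloor N/2\rfloor$ whose Farey arc contains $d$. For no $d$ can $D$ be lowered. This holds whenever the residue field does not have $2$ or $4$ elements, and it fails for $\GL_7$ over each of the remaining fields.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
Let $E/F$ be a quadratic extension of $p$-adic fields. In \cite{Z1}, Zhang proved that a representation of $\RU(1,1)$, generic for a given Whittaker datum, is determined by its central character and its $\gamma$-factors against all quasi-characters of $E^\times$, unless $E/F$ is ramified and $p=2$. The same paper shows that these factors are stable under highly ramified twists, and treats the split form $\GL_2$. The converse theorem is now known for all quasi-split unitary groups $\RU(N)$ by Morimoto \cite{Mo1} and Zhang \cite{Z2,Z3}, and for $\GL_N$ by Chai \cite{Ch} and Jacquet--Liu \cite{JL}. These results use all supercuspidal representations $\tau$ of $\GL_r(E)$ with $r\le N/2$. For $\GL_N$ and $p>N$, this bound on the rank is sharp \cite{A}.

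This paper concerns the depth of $\tau$. By the stability theorem of Deligne--Henniart \cite{DH}, twists of depth at most $2d$ separate the representations of depth $d$. For supercuspidal representations of $\GL_N$, Luo and Stevens \cite{LS} conjectured that twists of depth at most $d$ suffice. This is known in depth zero \cite{Ni,Y}, for simple supercuspidal representations \cite{AL,BH}, and for some further families of depth $1/n$ \cite{LS,AHL}. For supercuspidal representations of $\GL_4$ of odd Swan conductor at least $9$, over dyadic fields with at least $4$ residue classes, Ueda \cite[Proposition 19.4.2]{U} obtained a converse theorem with character twists of optimal conductor. We find the exact bound for every $N$ and every depth.

Let $N\ge2$ and $m=\lfloor N/2\rfloor$. Let $H$ be either the quasi-split group $\RU(N)$ attached to $E/F$, or $\GL_N(E)$ for a non-archimedean local field $E=F$ of any characteristic. Let $q$ and $q_F$ be the orders of the residue fields of $E$ and $F$. For $\RU(N)$, the depth $d(\pi)$ means the depth of the base change of $\pi$, see \S\ref{sec13}. A depth $d$ can be written in lowest terms as $k/n$ with $n\le N$. If $n\ge 2$, define $b$ by $kb\equiv1 \pmod n$ and $1\le b<n$, and put
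$$d^-=d-\frac1{nb},\qquad d^+=d+\frac1{n(n-b)}.$$
These are the Farey parents of $d$. Their denominators are $b$ and $n-b$, and every fraction strictly between them has denominator at least $n$. We set
$$D_N(d)=\begin{cases} d& \text{if } n\le m,\\ d^-&\text{if } n>m \text{ and } b\le m,\\ d^+&\text{if } n>m \text{ and } b>m.\end{cases}$$
Equivalently, cut the line at the mediants of consecutive fractions of denominator at most $m$, and give each mediant to the arc on its left. Then $D_N(d)$ is the fraction of denominator at most $m$ on the arc containing $d$.

Our main result is the following

\begin{thm}[Theorem \ref{thm44}, Local converse theorem]\label{thm01}
Suppose that $q\notin\{2,4\}$ or $N\le6$. Let $\pi,\pi'$ be irreducible representations of $H$, generic for the same Whittaker datum and with the same central character. If
$$\gamma(s,\pi\times\tau)=\gamma(s,\pi'\times\tau)$$
for all supercuspidal representations $\tau$ of $\GL_r(E)$ with $r\le m$ and $d(\tau)\le D_N(d(\pi))$, then $\pi\cong\pi'$.
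\end{thm}

Nothing is assumed about the depth of $\pi'$, the ramification of $E/F$, or the size of $p$ relative to $N$. For $\RU(1,1)$ and any $E/F$, it is enough to twist by the quasi-characters of depth at most $\lfloor d(\pi)\rfloor$. For $\RU(2,1)$, the bound is the integer nearest to $d(\pi)$.

\begin{thm}[Theorem \ref{thm54}, Optimality]\label{thm02}
Suppose that $q_F>2$. Let $d$ be the depth of a generic representation of $H$, with $D_N(d)>0$. Then there are non-isomorphic generic representations $\pi,\pi'$ of depth $d$, with the same central character, such that $\gamma(s,\pi\times\tau)=\gamma(s,\pi'\times\tau)$ for all supercuspidal $\tau$ of $\GL_r(E)$ with $r\le m$ and $d(\tau)<D_N(d)$.
\end{thm}

For $q\notin\{2,4\}$, these results decide the conjecture of \cite{LS} at every depth. It holds for supercuspidal representations of $\GL_N$ of depth $d$ except when $Nd$ is prime to $N$ and its least positive inverse modulo $N$ exceeds $N/2$, and then it fails.

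The two excluded values of $q$ are true exceptions.

\begin{thm}[Theorem \ref{thm55}]
If $q\in\{2,4\}$, the conclusion of Theorem \ref{thm01} fails for a pair of supercuspidal representations of $\GL_7(E)$ of depth $11/7$.
\end{thm}

For these fields Theorem \ref{thm44} still gives a slightly larger bound, but we do not determine the optimal one.

As in \cite{Z1} and in the work of Baruch \cite{Ba}, we use Howe vectors. We compare $\pi$ and $\pi'$ through the Kirillov models of two opposite mirabolic subgroups, as in the $\GL_n\times\GL_{n-1}$ converse theorem \cite{H}, but only on one eigenspace of a congruence subgroup. Such eigenspaces, attached to a pair of characteristic polynomials, are used for another purpose by Hu and Nelson \cite{HN}. We choose the eigenspace so that only the allowed twists pair with it. This identifies $\pi$ and $\pi'$ on a large pro-$p$ subgroup, which forces the $\gamma$-factors of all deeper twists to agree. The known converse theorem then applies. The hardest case is $D_N(d)<d$. There the subgroup is reached one filtration step at a time, and each step needs a fact on polynomials with small factors over the residue field. This is where $q=2$ and $q=4$ behave differently.

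\section*{Notations}
Let $\CO,\CP,\varpi,\ff$ and $\val$ be the ring of integers, the maximal ideal, a prime element, the residue field and the normalized valuation of $E$. We fix an additive character $\psi$ of $E$ which is trivial on $\CP$ but not on $\CO$, and use the self-dual measure, so that $\CP$ has volume $q^{-1/2}$. All $\gamma$-factors are taken with respect to $\psi$. When the central characters agree, an equality of $\gamma$-factors does not depend on this choice.

Let $G_n=\GL_n(E)$, with center $Z$, upper triangular unipotent subgroup $U=U_n$ and lower triangular subgroup $\bar B$. We view $\psi$ as the character $u\mapsto\psi(\sum u_{i,i+1})$ of $U$, and embed $G_{n-1}$ as the upper left block. Let $P$ be the subgroup with last row $(0,\dots,0,1)$, let $P^t$ be its transpose, and let $R$ be the unipotent radical of $P^t$. We write $1_r$ for the identity matrix, $e_{ij}$ for the matrix units, $e_i$ for the standard column vectors, and $\beta_0=\sum_i e_{i+1,i}$.

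Representations of $G_n$ and $H$ are smooth, complex and irreducible. A representation of $G_r$ is said to have rank $r$. The contragredient and the central character of $\pi$ are $\tilde\pi$ and $\omega_\pi$. For generic $\pi$ we fix a Whittaker functional $\lambda$ and put $W_v(g)=\lambda(\pi(g)v)$. Finally, $\CT(x)$ is the set of supercuspidal representations of rank at most $m$ and depth at most $x$.

\section{Local zeta integrals}
\subsection{The local functional equation}
Let $\pi$ and $\tau$ be generic representations of $G_n$ and $G_r$ with $r<n$. For $W\in\CW(\pi,\psi)$ and $W'\in\CW(\tau,\psi^{-1})$, put
\begin{align*}
\Psi(s,W,W')&=\int_{U_r\backslash G_r}\int W\begin{pmatrix}g&&\\X&1_{n-r-1}&\\&&1\end{pmatrix}W'(g)|\det g|^{s-\frac{n-r}2}\,dX\,dg,\\
\tilde\Psi(s,W,W')&=\int_{U_r\backslash G_r}W\begin{pmatrix}&1_{n-r}\\g&\end{pmatrix}W'(g)|\det g|^{s-1+\frac{n-r}2}\,dg.
\end{align*}
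After a change of variables, the functional equation of \cite[\S2.7]{JPSS} reads
\begin{equation}\label{eq11}
\tilde\Psi(s,W,W')=\omega_\tau(-1)^{n-1}\gamma(s,\pi\times\tau)\Psi(s,W,W').
\end{equation}
We write $\gamma(s,\pi)$ when $\tau$ is the trivial character. We use the following known facts.

\begin{itemize}
\item[(G1)] The $\gamma$-factor is multiplicative over the cuspidal supports of both variables, and each cuspidal support belongs to a unique generic representation. For supercuspidal $\rho$ and $\tau$, the order of $\gamma(s,\rho\times\tilde\tau)$ at $s=0$ is $1$ if $\rho\cong\tau$, is $-1$ if $\rho\cong\tau|\det|$, and is $0$ otherwise \cite{JPSS}.
\item[(G2)] The depth of a representation is the largest depth in its cuspidal support \cite{MP}. A supercuspidal representation of rank $r$ has depth in $\frac1r\mathbb Z$. Let $\rho,\tau$ be supercuspidal of ranks $n,r$. If $d(\rho)\ne d(\tau)$, or if $\tau=1$ and $\rho$ is not an unramified character, then $\gamma(s,\rho\times\tau)$ is a constant multiple of $q^{-nr\max\{d(\rho),d(\tau)\}s}$ \cite{BHK}.
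\item[(G3)] If $\rho$ is supercuspidal of rank $n$ and positive depth, there is $c_\rho\in E^\times$ of valuation $nd(\rho)$ such that $\gamma(s,\rho\times\tau)=\omega_\tau(c_\rho)\gamma(s,\rho)^r$ for all generic $\tau$ of rank $r$ and depth zero. This is the tame twisting formula of \cite{DH}, read through the local Langlands correspondence; see also \cite[\S2]{BH}.
\item[(G4)] Let $\varphi$ be a function on $G_r$, right invariant under an open subgroup, with $\varphi(ug)=\psi(u)\varphi(g)$ for $u\in U_r$. Suppose that on each set where $|\det g|$ is constant, $\varphi$ has compact support modulo $U_r$ and $\int\varphi W'=0$ for all generic $\tau$ and all $W'\in\CW(\tau,\psi^{-1})$. Then $\varphi=0$; see \cite[\S3]{H} and \cite[\S2]{JL}.
\item[(G5)] Two generic representations of $G_n$ with the same central character, and with the same $\gamma$-factors against all supercuspidal representations of rank at most $n/2$, are isomorphic \cite{Ch,JL}.
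\end{itemize}

\subsection{Two Kirillov models}\label{sec12}
Let $n\ge2$. Let $\sigma$ be a supercuspidal representation and $\pi'$ a generic representation of $G_n$, with the same central character. Restriction to $P$ is injective on a Whittaker model. Its image contains $\ind_U^P\psi$, with equality in the supercuspidal case \cite{BZ}. Passing to contragredients gives the corresponding statement for restriction to $wP^t$, where $w=\left(\begin{smallmatrix}&1\\1_{n-1}&\end{smallmatrix}\right)$. Hence there are unique maps $A,A':V_\sigma\to V_{\pi'}$ such that
$$W_{Av}=W_v\text{ on }P,\qquad W_{A'v}=W_v\text{ on }wP^t.$$
Both are injective, $A$ commutes with $ZP$, and $A'$ commutes with $ZP^t$. For generic $\tau$ of rank $n-1$, Eq.\eqref{eq11} gives
\begin{equation}\label{eq12}
\gamma(s,\pi'\times\tau)\Psi(s,W_{A'v},W')=\gamma(s,\sigma\times\tau)\Psi(s,W_{Av},W').
\end{equation}

\begin{lem}\label{lem11}
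Suppose that a compact open subgroup of $G_{n-1}$ acts on a subspace $V_1\subset V_\sigma$ by a character $\theta$, and that $\gamma(s,\sigma\times\tau)=\gamma(s,\pi'\times\tau)$ for every generic $\tau$ of rank $n-1$ such that $\tilde\tau$ contains $\theta$. Let $K$ be a group which preserves $V_1$ and is generated by $K\cap ZP$ and $K\cap P^t$. Then $A|_{V_1}$ commutes with $K$.
\end{lem}
\begin{proof}
Let $v\in V_1$. As linear forms in $W'$, both zeta integrals in Eq.\eqref{eq12} transform by $\theta$. So they vanish unless $\tilde\tau$ contains $\theta$, and in that case they are equal by assumption. By (G4), $W_{Av}=W_{A'v}$ on $P$. Thus $A=A'$ on $V_1$, and this map commutes with both generating subgroups.
\end{proof}

\subsection{Unitary groups}\label{sec13}
Let $H=\RU(N)$ and fix a Whittaker datum. By \cite{Mok} and \cite[\S8]{GGP}, a generic representation $\pi$ of $H$ has a parameter $\phi_\pi$, which is an $N$-dimensional conjugate self-dual representation of the Weil--Deligne group of $E$ of sign $(-1)^{N-1}$. Let $\Pi$ be the generic representation of $G_N$ with the cuspidal support given by $\phi_\pi$. We put
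$$\gamma(s,\pi\times\tau)=\gamma(s,\Pi\times\tau),\qquad d(\pi)=d(\Pi).$$
Up to normalization these are the Langlands--Shahidi and the Rankin--Selberg factors \cite{CW,Mo2}. For even $N$, the Rankin--Selberg normalization twists $\tau$ by the character used to split the Weil representation, as in \cite{Z1}. For large $p$, $d(\pi)$ is the Moy--Prasad depth of $\pi$ measured with the valuation of $E$ \cite{Oi}; we do not use this. We need three known facts.
\begin{itemize}
\item[(U1)] $\omega_\Pi(z)=\omega_\pi(z/\bar z)$ for $z\in E^\times$.
\item[(U2)] $\Pi$ determines $\pi$. This is the converse theorem with all twists \cite{Mo1,Z2,Z3}.
\item[(U3)] Every bounded $N$-dimensional conjugate self-dual representation of the Weil group of $E$ of sign $(-1)^{N-1}$ is the parameter of a generic $\pi$ \cite{Mok}.
\end{itemize}
For $H=\GL_N(E)$ we put $\Pi=\pi$.

\section{Howe vectors of optimal level}
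\subsection{Strata}
For $\mu\in\mathbb R^n$ and an $n\times n$ matrix $X$, put $\val_\mu(X)=\min_{i,j}(\val(X_{ij})+\mu_j-\mu_i)$. Let $\fg_{\mu,r}$ and $\fg_{\mu,r+}$ be the lattices where $\val_\mu\ge r$ and $\val_\mu>r$. The Moy--Prasad subgroups are $K_{\mu,0}=\fg_{\mu,0}^\times$ and
$$K_{\mu,r}=1+\fg_{\mu,r}\quad(r>0),\qquad K_{\mu,r+}=1+\fg_{\mu,r+}\quad(r\ge0).$$
Each displayed group is the product of its intersections with $U$ and $\bar B$, and is generated by its intersections with $ZP$ and $P^t$. For a real number $x\ge0$, the subscript $x$ in place of $\mu$ stands for $\mu=(x,2x,\dots,nx)$.

Let $x=a/b>0$ be in lowest terms. A \emph{stratum of level $x$} is a pair $(\mu,\alpha)$ with $\alpha\in\fg_{\mu,-x}/\fg_{\mu,-x+}$. The characters $\psi_\alpha(1+Y)=\psi(\tr\alpha Y)$ are exactly the characters of $K_{\mu,x}/K_{\mu,x+}$. A representation has depth at most $x$ if and only if it contains one of them for some $\mu$. Write $\det(1-T\alpha)=\sum a_iT^i$. Then $\val(a_i)\ge-ix$, and the polynomial
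$$f_\alpha(t)=\sum_j(\varpi^{ja}a_{jb}\bmod\CP)\,t^j\in1+t\ff[t]$$
depends only on the stratum. Its degree is at most $n/b$.

\begin{lem}\label{lem21}
Let $\tau$ be a representation of $G_n$ with $d(\tau)\le x$.
\begin{enumerate}
\item All strata of level $x$ in $\tau$ have the same polynomial $f_\tau$. If $d(\tau)<x$, then $f_\tau=1$.
\item If $\tau$ has cuspidal support $\{\tau_i\}$, then $f_\tau=\prod f_{\tau_i}$.
\item If $\tau$ is supercuspidal of depth $x$, then $f_\tau$ has degree $n/b$ and is a power of an irreducible polynomial.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Two strata in $\tau$ intertwine, so one of the two cosets meets a conjugate of the other. If $d(\tau)<x$, then $\tau$ contains a stratum with $\alpha=0$.

(2) Embed $\tau$ in a representation parabolically induced from $\bigotimes\tau_i$, and let $g$ be a point at which a $\psi_\alpha$-eigenfunction is nonzero. By the Iwasawa decomposition, we can take $g$ to be a monomial matrix times an element of $K_{\mu,0}$. After conjugating the stratum, $g=1$. Then $\psi_\alpha$ is trivial on the intersection of $K_{\mu,x}$ with the unipotent radical. So $\alpha$ has a block upper triangular representative, and its diagonal blocks are strata contained in the $\tau_i$.

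(3) A supercuspidal representation of positive depth contains a non-split fundamental stratum \cite[\S2.3 and Chapter 8]{BK}. This means that the characteristic polynomial of $\varpi^a\alpha^b$ reduces to a power of an irreducible polynomial with nonzero constant term. The reciprocal of this reduction is $f_\alpha^b$.
\end{proof}

From now on, strata of level $x$ are taken at $\mu=(x,\dots,nx)$. We call $\alpha$ \emph{Hessenberg} if it is represented by $\beta_0$ plus an upper triangular matrix. Equivalently, $\psi_\alpha=\psi$ on $U\cap K_{x,x}$. In particular, $\lambda$ vanishes on the $\psi_\alpha$-eigenspace unless $\alpha$ is Hessenberg. Put $U(x)=U\cap K_{x,0}$.

\begin{lem}\label{lem22}
\begin{enumerate}
\item Hessenberg strata with the same polynomial are conjugate under $U(x)$.
\item Let $f,f'\in1+t\ff[t]$ have degrees at most $n/b$ and $(n-1)/b$. There is a Hessenberg stratum with polynomial $f$ whose upper left block of size $n-1$ has polynomial $f'$.
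\end{enumerate}
\end{lem}
\begin{proof}
(1) The matrix with columns $e_1,\alpha e_1,\dots,\alpha^{n-1}e_1$ lies in $U(x)$. It conjugates $\alpha$ to a companion matrix, whose stratum is determined by $f_\alpha$.

(2) Choose companion matrices in $\fg_{x,-x}$ of sizes $n$ and $n-1$ with polynomials $f$ and $f'$. Let $Q$ and $Q'$ be their characteristic polynomials. Take the matrix of multiplication by $X$ on $E[X]/(Q)$ in the basis $1,X,\dots,X^{n-2},Q'$.
\end{proof}

\subsection{Howe vectors}
Let $\pi$ be generic and $x\ge0$. Put $\bar B(x)=\bar B\cap K_{x,x+}$. The group $U(x)K_{x,x+}=U(x)\bar B(x)$ has a character which is $\psi$ on $U(x)$ and trivial on $K_{x,x+}$. A \emph{Howe vector of level $x$} is an eigenvector $v_x$ for this character with $\lambda(v_x)=1$.

By the \emph{average} of $v$ over a compact subgroup of $U$ we mean the mean value of $\psi(u)^{-1}\pi(u)v$. If $v$ is fixed by $\bar B(x)$ and $\lambda(v)=1$, then its average over $U(x)$ is a Howe vector, because of the above factorization. So Howe vectors exist for large $x$, as in \cite{Ba,Z1}. An argument in the style of Rodier \cite{Ro} lowers the level to the depth.

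\begin{lem}\label{lem23}
Let $x>0$ be rational and $d(\pi)\le x$. Then $\pi$ has a Howe vector of level $x$. Moreover, $\lambda$ is nonzero on the $\psi_\alpha$-eigenspace for every Hessenberg stratum $\alpha$ of level $x$ with $f_\alpha=f_\pi$.
\end{lem}
\begin{proof}
Suppose that there is a Howe vector of a rational level $z\ge x$. Decompose it under $K_{z,z}$. Some component has $\lambda\neq0$, and its stratum is Hessenberg. By Lemmas \ref{lem21} and \ref{lem22}, the second assertion holds at level $z$.

The groups $\bar B(y)$ decrease with $y$ and are constant on intervals $[y_1,y_2)$ whose endpoints form a discrete set of rational numbers. If there is no Howe vector of level $x$, there is therefore a least level $z>x$ with a Howe vector, and $z$ is rational. At level $z$ we have $f_\pi=1=f_{\beta_0}$. So there is a $\psi_{\beta_0}$-eigenvector $v$ of $K_{z,z}$ with $\lambda(v)=1$. It is fixed by $\bar B\cap K_{z,z}$, which equals $\bar B(y)$ for $y$ slightly less than $z$. This contradicts the choice of $z$.
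\end{proof}

\begin{lem}\label{lem24}
Let $0\le r\le x$ and $P_1=P\cap K_{x,(x-r)+}$. Let $V_1\subset V_\pi$ be a $P_1$-stable subspace on which $U\cap K_{x,r}$ acts by $\psi$. For $v\in V_1$, the function $W_v|_P$ is supported in $UP_1$.
\end{lem}
\begin{proof}
We show by induction on $i<n$ that if $g\in G_i$, $v\in V_1$ and $W_v(g)\ne0$, then $g\in UP_1$. Right translation by $1+\sum_{j\le i}\xi_je_{j,i+1}\in K_{x,r}$ gives $\psi(\sum_jg_{ij}\xi_j)=\psi(\xi_i)$. Hence $\val(g_{ij}-\delta_{ij})+(j-i)x>x-r$ for all $j\le i$. Let $p\in G_i$ be the identity matrix with its last row replaced by that of $g$. Then $p\in P_1$ and $gp^{-1}\in UG_{i-1}$. Apply the induction hypothesis to $\pi(p)v$.
\end{proof}

\begin{cor}\label{cor25}
A Howe vector $v_x$ is unique, and $W_{v_x}|_P$ does not depend on $\pi$. If $\tau$ is generic of rank $r<n$ and $W'\in\CW(\tau,\psi^{-1})$ is fixed by the subgroup $K_{x,x+}$ of $G_r$, then
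$$\Psi(s,W_{v_x},W')=\kappa\, W'(1),$$
where $\kappa>0$ depends only on $n,r,x$. For $x=0$, $\kappa=q^{-r(n-r-1)/2}\,\mathrm{vol}(U_r\backslash U_rK_{0,0+})$.
\end{cor}
\begin{proof}
By Lemma \ref{lem24} for the line spanned by $v_x$, the function $W_{v_x}|_P$ is supported on $U(P\cap\bar B(x))$, and its value at $u\bar b$ is $\psi(u)$. The matrix in the integral $\Psi$ lies in this set exactly when $g\in U_rK_{x,x+}$ and the entries of $X$ satisfy the congruences defining $K_{x,x+}$. There the integrand equals $W'(1)$.
\end{proof}

\subsection{A relative stability theorem}
\begin{prop}\label{prop26}
Let $\pi,\pi'$ be generic representations of $G_n$ with the same central character, and let $y>0$. Suppose that $v\in V_\pi$ and $v'\in V_{\pi'}$ are fixed by $K_{y,y+}$, that $W_v(1)=1$, and that $W_v=W_{v'}$ on $K_{y,0+}$. Then $\gamma(s,\pi\times\tau)=\gamma(s,\pi'\times\tau)$ for every supercuspidal $\tau$ of rank $r<n$ and depth $z>y$.
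\end{prop}
\begin{proof}
We first show that the Howe vectors of level $z$ satisfy
\begin{equation}\label{eq21}
W_{v_z}=W_{v'_z}\quad\text{on }UZK_{z,0}.
\end{equation}
Let $v_*$ and $v_*'$ be the averages of $v$ and $v'$ over $U\cap K_{z,0+}$. The characters $\psi$ and $\psi_{\beta_0}$ combine to a character of
$$(U\cap K_{z,0+})K_{z,z}=(U\cap K_{z,0+})(\bar B\cap K_{z,z}),$$
and $\bar B\cap K_{z,z}\subset K_{y,y+}$. So $v_*$ and $v_*'$ are $\psi_{\beta_0}$-eigenvectors of $K_{z,z}$. Let $K^-$ be the product of $K_{z,0+}$ and the group of lower triangular unipotent matrices in $K_{z,0}$. It is a group contained in $UK_{y,0+}$. Hence $W_v=W_{v'}$ on $K^-$, and then $W_{v_*}=W_{v_*'}$ on $K^-$.

Let $g\in K_{z,0}$. If the stratum $g\beta_0g^{-1}$ is not Hessenberg, then $W_{v_*}(g)=W_{v_*'}(g)=0$. Otherwise, by Lemma \ref{lem22}, $g=uh$ with $u\in U(z)$ and $h\beta_0-\beta_0h\in\fg_{z,-z+}$. Comparing entries, we find that modulo $\fg_{z,0+}$ the matrix $h$ is lower triangular and constant along its diagonals. So $h\in ZK^-$. Thus $W_{v_*}=W_{v_*'}$ on $K_{z,0}$, and averaging over $U(z)$ gives Eq.\eqref{eq21}.

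Next let $h=\left(\begin{smallmatrix}&1_{n-r}\\g&\end{smallmatrix}\right)$ with $\val(\det g)=nrz$, and suppose that $W_{v_z}(h)$ or $W_{v_z'}(h)$ is nonzero. We claim that $h\in UZK_{z,0}$. Write $h\in U\eta K_{z,0}$ with $\eta$ monomial, say $\eta e_{j_i}=\eta_ie_i$, and put $\mu_i=\val(\eta_i)+j_iz$. Then $\eta K_{z,z+}\eta^{-1}=K_{\mu,z+}$. The non-vanishing forces $\psi$ to be trivial on $U\cap K_{\mu,z+}$, that is, $\mu_{i+1}\le\mu_i+z$ for all $i$. The group $K_{z,0}$ preserves the function $\sum\xi_ie_i\mapsto\min(\val(\xi_i)-iz)$. Evaluating it at $h^{-1}e_1=e_{r+1}$ gives $\mu_1=(r+1)z$. Hence $\mu_i\le(r+i)z$ for all $i$. Since $\sum(\mu_i-iz)=\val(\det h)=nrz$, all these are equalities. As $rz\in\mathbb Z$, we get $\eta\in\varpi^{rz}K_{z,0}$, which proves the claim.

Now take in Eq.\eqref{eq11} the Howe vectors of level $z$ of $\pi$, $\pi'$ and $\tau$. The last one exists by Lemma \ref{lem23} for $\psi^{-1}$. By Corollary \ref{cor25}, $\Psi=\kappa$ for both $\pi$ and $\pi'$. Both have depth at most $y$, so by (G2) both $\gamma$-factors are multiples of $q^{-nrzs}$. Therefore only the part $\val(\det g)=nrz$ contributes to $\tilde\Psi$. By the claim and Eq.\eqref{eq21}, this part is the same for $\pi$ and $\pi'$.
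\end{proof}

\section{Howe vectors for Carayol representations}\label{sec3}
In this section $d=k/n$ is in lowest terms with $n,k\ge2$, and $x=d^-=a/b$. Thus $kb-an=1$ and $a\ge1$.

\subsection{The inducing space}
Put $I^j=K_{d,j/n}$ for $j\ge1$. This is the standard filtration of an Iwahori subgroup, and $U(d)\subset I^1$. For $c\in E^\times$ of valuation $-k$, put
$$\beta=\beta_0+ce_{1n},\qquad L=E[\beta],\qquad \bJ=L^\times I^1.$$
Then $\beta^n=c$, the field $L$ is totally ramified of degree $n$, and $\bJ/ZI^1$ is cyclic of order $n$, generated by $\beta$. By Lemmas \ref{lem21} and \ref{lem23}, a supercuspidal representation $\sigma$ of $G_n$ of depth $d$ contains the character $\psi_\beta$ of $I^k$ for some $c$. Let $V$ be the eigenspace of this character. By Carayol \cite{Ca}, $\sigma\mapsto V$ is a bijection from the representations of $G_n$ containing $\psi_\beta$ to the irreducible representations of $\bJ$ containing $\psi_\beta$. Its inverse is compact induction, and all these $\sigma$ are supercuspidal.

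Let $\sigma'$ be a second representation containing $\psi_\beta$, with eigenspace $V'$ and with $\omega_{\sigma'}=\omega_\sigma$. Define $A,A'$ as in \S\ref{sec12}.

\begin{lem}\label{lem31}
The space $V$ contains $v_d$, and it is irreducible under each of $P\cap I^1$ and $P^t\cap I^1$. Moreover, $AV=A'V=V'$.
\end{lem}
\begin{proof}
Let $V_1\ne0$ be a subspace of $V$ stable under $P\cap I^1$. By Lemma \ref{lem24}, for $v\in V$ the function $W_v|_P$ is supported in $U(P\cap I^1)$. So $\lambda$ is nonzero on $V_1$, and averaging over $U(d)$ shows that $v_d\in V_1$. Thus any two such subspaces meet, and $V$ is irreducible under $P\cap I^1$. By Corollary \ref{cor25}, $Av_d=v_d'$, and hence $AV=V'$.

Let $w_n$ be the antidiagonal permutation matrix. The automorphism $g\mapsto w_n{}^tg^{-1}w_n$ preserves $U$ and each $I^j$, inverts $\psi$, and exchanges $P$ with $P'=\beta P^t\beta^{-1}$. So $V$ is also irreducible under $P'\cap I^1$, and $W_{v_d}=W_{v'_d}$ on $P'$. Conjugating by $\beta$ gives the irreducibility under $P^t\cap I^1$. Since $wP^t\subset ZP'\beta$, we have $A'\sigma(\beta)^{-1}v_d=\sigma'(\beta)^{-1}v'_d$, and hence $A'V=V'$.
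\end{proof}

We can now define operators on $V$ by
$$\sigma''(g)=A^{-1}\sigma'(g)A\quad(g\in\bJ),\qquad C=A^{-1}A'.$$
They satisfy
\begin{equation}\label{eq31}
\sigma''=\sigma\ \text{ on }Z(P\cap I^1),\qquad C\sigma(g)=\sigma''(g)C\ \text{ for }g\in P^t\cap I^1.
\end{equation}

\subsection{Restriction to $G_{n-1}$}
Put $S=G_{n-1}\cap K_{x,x}$ and $j_0=\lfloor(n-1)/b\rfloor$, so that $1\le j_0<k$. We have $nx=k-1/b$ and
$$n\val_d(\xi e_{ii'})=n\val_x(\xi e_{ii'})+(i'-i)/b.$$
The function $\val_x$ takes values in $\frac1b\mathbb Z$, and $|i'-i|\le n-2$ for the entries of $G_{n-1}$. It follows that
$$G_{n-1}\cap K_{x,x+}\subset I^{k+1},\qquad G_{n-1}\cap I^1\subset K_{x,0}.$$
The entries of $G_{n-1}$ with $\val_x=x$ are those with $i-i'=jb-1$ and $\val(\xi)=ja$ for an integer $j\le j_0$, and they have $n\val_d=k-j$. In particular $S\subset I^{k-j_0}$, and
$$V=\bigoplus_\alpha V_\alpha,$$
where $\alpha$ runs over the strata of level $x$ for $G_{n-1}$ and $S$ acts on $V_\alpha$ by $\psi_\alpha$. The entries with $j\le0$ lie in $I^k$, which acts by $\psi_\beta$. So only Hessenberg strata occur. Each $V_\alpha$ is stable under $I^{j_0+1}$, because $[I^{j_0+1},S]\subset I^{k+1}$.

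For $0\le j\le j_0$ and $f\in1+t\ff[t]$, let $V[f]_j$ be the sum of the $V_\alpha$ with $f_\alpha\equiv f\pmod{t^{j+1}}$.

\begin{lem}\label{lem32}
Let $1\le j\le j_0$.
\begin{enumerate}
\item For $u\in\CO$, the element $r_j(u)=1+uc^{-1}\varpi^{-ja}e_{n,jb}$ of $R\cap I^j$ maps $V[f]_j$ onto $V[f+ut^j]_j$. Every $V[f]_j$ is nonzero.
\item If $\sigma''=\sigma$ on $I^{j+1}$, then $C$ acts on each $V[f]_j$ by a scalar.
\item If $C$ acts on each $V[f]_j$ by a scalar $\Gamma(f)$, then
$$\gamma(s,\sigma\times\tau)=\Gamma(f_{\tilde\tau})\,\gamma(s,\sigma'\times\tau)$$
for every generic $\tau$ of rank $n-1$ and depth at most $x$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Call the entries $\alpha_{i,i+jb-1}$ the $j$-th diagonal of $\alpha$. Knowing $\psi_\alpha$ on $S\cap I^{k-j}$ amounts to knowing the diagonals of the stratum up to the $j$-th. Since $\alpha$ is Hessenberg, the coefficient of $t^j$ in $f_\alpha$ is the reduction of $-\varpi^{ja}\sum_i\alpha_{i,i+jb-1}$ plus a function of the earlier diagonals.

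Write $r_j(u)=1+\xi e_{n,jb}$. For $1+Y\in S\cap I^{k-j}$ we have
$$r_j(u)^{-1}(1+Y)r_j(u)=(1+Y)(1-\xi e_{n,jb}Y).$$
The last factor lies in $I^k$ and acts on $V$ by $\psi(-c\xi Y_{jb,1})$. Thus, up to the $j$-th diagonal, the only effect of $r_j(u)$ is to subtract $u\varpi^{-ja}$ from $\alpha_{1,jb}$. This proves the first assertion. The second follows by induction on $j$, starting from $V[f]_0=V$.

(2) Let $Q=(G_{n-1}\cap I^1)(R\cap I^{j+1})$. Each $V[f]_j$ is stable under $Q$. Indeed, the first factor conjugates the strata, and the second commutes with $S\cap I^{k-j}$ modulo $I^{k+1}$. The group $Q$ has index $q^j$ in $P^t\cap I^1$, which acts irreducibly. So the commutant of $Q$ in $V$ has dimension at most $q^j$. By (1), it is spanned by the projections onto the $q^j$ spaces $V[f]_j$. By Eq.\eqref{eq31}, it contains $C$.

(3) By Lemma \ref{lem23} and Corollary \ref{cor25}, $\Psi(s,W_{v_d},W')\ne0$ for some $W'\in\CW(\tau,\psi^{-1})$. Hence $\Psi(s,W_v,W')\ne0$ for a vector $v$ in some $V_\alpha$. Then $\tilde\tau$ contains $\psi_\alpha$, so $f_\alpha=f_{\tilde\tau}$ and $A'v=\Gamma(f_{\tilde\tau})Av$. Now use Eq.\eqref{eq12}.
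\end{proof}

\subsection{Polynomials with small factors}
A polynomial over $\ff$ is called \emph{$l$-smooth} if its irreducible factors have degree at most $l$.

\begin{lem}\label{lem33}
Let $l\ge1$ and $1\le j\le2l+1$. If $j=2l+1$, suppose that $q\notin\{2,4\}$. Let $\Delta$ be the set of $u\in\ff$ for which there is $f\in1+t\ff[t]$ of degree at most $j$ with both $f$ and $f+ut^j$ $l$-smooth. Then $\Delta$ generates the additive group $\ff$.
\end{lem}
\begin{proof}
Passing to reciprocal polynomials, we look for monic $l$-smooth polynomials of degree $j$ which differ by a constant $u$. The case $j=1$ is clear. If $j=2i$, use $X^{2i}$ and $(X^i-y)(X^i+y)$, and note that every element of $\ff$ is a sum of two squares.

Let $j=2i+1$ with $1\le i\le l$. Let $Q_1$ be monic and $l$-smooth of degree $i+1$ with $Q_1(0)\ne0$. Suppose that the coefficient $y$ of $X^i$ in the power series $1/Q_1$ is nonzero. Truncating $1/(yQ_1)$ gives a monic $Q_2$ of degree $i$ with
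$$Q_1Q_2=y^{-1}+X^{i+1}Q_3,\qquad \deg Q_3=i.$$
Hence $y^{-1}\in\Delta$. If $i<l$, the choice $Q_1=X^{i+1}-yX^i+1$ gives every $y\ne0$. If $i=l$, the choice $Q_1=(X-1)(X^i-z^{-1})$ gives every nonzero $y$ of the form $z^2+z$.

For odd $q$, these $y^{-1}$ together with $0$ make up $(q+1)/2$ elements, so they generate $\ff$. For even $q\ge8$, the $y$ are the nonzero roots of $X+X^2+X^4+\dots+X^{q/2}$. Thus the $y^{-1}$ together with $0$ form a set of $q/2$ elements whose sum is $1$. If this set generated a proper subgroup, it would be equal to that subgroup. But the elements of an elementary abelian $2$-group of order at least $4$ add up to $0$.
\end{proof}

\section{A local converse theorem}
In the first two subsections we assume that $m<n\le2m+1$, that $\sigma$ is a supercuspidal and $\pi'$ a generic representation of $G_n$, and that
\begin{equation}\label{eq41}
\omega_\sigma=\omega_{\pi'},\qquad\gamma(s,\sigma\times\tau)=\gamma(s,\pi'\times\tau)\quad\text{for all }\tau\in\CT(x),
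\end{equation}
where $x=a/b$ is in lowest terms and $b\le m$. Put $l=\lfloor m/b\rfloor$ and $j_0=\lfloor(n-1)/b\rfloor$. Then $1\le l\le j_0\le2l+1$ and $2bl>m$.

\subsection{Twists of positive depth}
\begin{lem}\label{lem41}
Let $x>0$, and suppose that
\begin{equation}\label{eq42}
q>2,\quad\text{or}\quad2b\le m,\quad\text{or}\quad n\le m+b+1.
\end{equation}
Then there is $f^\circ\in1+t\ff[t]$ of degree at most $j_0$ such that every $\tau$ of rank $n-1$ with $d(\tau)\le x$ and $f_\tau=f^\circ$ has its cuspidal support in $\CT(x)$.
\end{lem}
\begin{proof}
If $q>2$ or $l\ge2$, choose an irreducible $h\in1+t\ff[t]$ of degree $l$ with $h\ne1-t$, and put $f^\circ=h\cdot(1-t)^{\min\{l,j_0-l\}}$. Otherwise put $f^\circ=1-t$. In all cases $n-1-b\deg f^\circ\le m$. By Lemma \ref{lem21}, each member of the cuspidal support of depth $x$ has rank at most $bl\le m$, and the ranks of the other members add up to $n-1-b\deg f^\circ$.
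\end{proof}

If $n\le6$, then Eq.\eqref{eq42} always holds, and $j_0\le2l$.

\begin{prop}\label{prop42}
Let $x>0$. We have $\sigma\cong\pi'$ in each of the following cases:
\begin{enumerate}
\item $d(\sigma)\le x$, and Eq.\eqref{eq42} holds;
\item $d=d(\sigma)$ has denominator $n$, $x=d^-$, and either $q\notin\{2,4\}$ or $n\le6$.
\end{enumerate}
\end{prop}
\begin{proof}
Put $y=x$ in case (1) and $y=d$ in case (2). In both cases $\CT(y)=\CT(x)$. It suffices to find an eigenspace of a stratum of level $y$ in $\sigma$ on which $\lambda\ne0$ and on which $A$ commutes with $K_{y,0+}$. Indeed, take $v$ in this space with $\lambda(v)=1$, and let $v'=Av$. Proposition \ref{prop26} extends Eq.\eqref{eq41} to all supercuspidal $\tau$ of rank at most $m$, and (G5) gives $\sigma\cong\pi'$.

(1) By Lemma \ref{lem22}, there is a Hessenberg stratum of level $x$ with polynomial $f_\sigma$ whose upper left block $\alpha$ has polynomial $f^\circ$. Let $V_1$ be its eigenspace in $\sigma$. It is stable under $K_{x,0+}$, and $\lambda$ is nonzero on it by Lemma \ref{lem23}. The group $G_{n-1}\cap K_{x,x}$ acts on $V_1$ by $\psi_\alpha$. If $\tilde\tau$ contains $\psi_\alpha$, then the cuspidal support of $\tau$ lies in $\CT(x)$ by Lemma \ref{lem41}. So Lemma \ref{lem11} applies, and $A|_{V_1}$ commutes with $K_{x,0+}$.

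(2) We use the notation of \S\ref{sec3}. By Lemma \ref{lem32}(1), which involves only $\sigma$, there is $\alpha$ with $f_\alpha=f^\circ$ and $V_\alpha\ne0$. By Lemmas \ref{lem11} and \ref{lem41}, $A|_{V_\alpha}$ commutes with $I^{j_0+1}$. This group contains $I^k$, so $\pi'$ contains $\psi_\beta$, and we can take $\sigma'=\pi'$ in \S\ref{sec3}. We prove by descending induction that $\sigma''=\sigma$ on $I^j$ for all $j\ge1$. This is clear for $j\ge k$, and the case $j=1$ is what we need.

Assume the assertion for $j+1$. For $g\in I^j$ and $p\in P\cap I^1$ we have $pgp^{-1}\in gI^{j+1}$. Hence $\sigma''(g)\sigma(g)^{-1}$ commutes with $\sigma(p)$. By Lemma \ref{lem31} it is a scalar $\nu(g)$. Then $\nu$ is a character of $I^j$, trivial on $I^{j+1}$ and on $ZP\cap I^j$. We must show that $\nu=1$. If $j>j_0$, this follows by looking at $V_\alpha$.

Let $j\le j_0$. By Lemma \ref{lem32}, $C$ acts on $V[f]_j$ by a nonzero scalar $\Gamma(f)$, and Eq.\eqref{eq31} gives
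\begin{equation}\label{eq43}
\Gamma(f+ut^j)=\nu(r_j(u))\Gamma(f).
\end{equation}
We claim that $\Gamma(f)=1$ if $f$ is $l$-smooth of degree at most $j$. For each irreducible factor $h\in1+t\ff[t]$ of $f$, counted with multiplicity, choose a representation of rank $b\deg h\le m$ containing a stratum of level $x$ with polynomial $h$. Its cuspidal support lies in $\CT(x)$. Take the union of these supports and add $n-1-b\deg f$ trivial characters. By Lemma \ref{lem21}, the generic representation $\tilde\tau$ with this support has $f_{\tilde\tau}=f$. The claim follows from Eq.\eqref{eq41} and Lemma \ref{lem32}(3).

By Eq.\eqref{eq43}, the character $u\mapsto\nu(r_j(u))$ of $\ff$ is trivial on the set $\Delta$ of Lemma \ref{lem33}, and hence is trivial. The $r_j(u)$ generate $I^j$ together with $I^{j+1}$ and $ZP\cap I^j$. Thus $\nu=1$.
\end{proof}

\subsection{Twists of depth zero}
The next proposition is known when $\pi'$ is supercuspidal \cite{Y,BH}. To exclude the other possibility we use the symmetry of Bessel functions, as Nien \cite{Ni} does.

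\begin{prop}\label{prop43}
Let $x=0$ and $d(\sigma)\in\{0,1/n\}$. Suppose that no member of the cuspidal support of $\pi'$ lies in $\CT(0)$. Then $\sigma\cong\pi'$.
\end{prop}
\begin{proof}
Let the members of the cuspidal support of $\pi'$ have ranks $n_i$ and depths $d_i$. By (G2) with $\tau=1$, we have $\sum n_id_i=nd(\sigma)$. If $d(\sigma)=0$, then $d(\pi')=0$. By (G3) the $\gamma$-factors also agree for all supercuspidal twists of positive depth, and we apply (G5).

Let $d(\sigma)=1/n$. One member $\rho$ of the support has $n_id_i=1$. Any other member has depth zero, and so has rank greater than $m$. Hence there is at most one other member. If there is none, then $\sigma$ and $\pi'$ are simple supercuspidal representations with the same central character and the same $\gamma$-factors against tame characters. They are isomorphic by \cite[Proposition 2.2]{BH}.

Suppose that the support is $\{\rho,\rho'\}$, with $\rho'$ of depth zero and rank $n'>m$. Since $\omega_\sigma$ and $\omega_{\rho'}$ are tame, $\rho$ is not a character of depth one. So $n'\le n-2<2m$. By (G3),
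$$\gamma(s,\rho'\times\tau)=\omega_\tau(c_\sigma/c_\rho)\gamma(s,\rho')^r$$
for all generic $\tau$ of depth zero and rank $r\le m$. Here $z=(-1)^{n'-1}c_\sigma/c_\rho$ is a unit, and $\gamma(s,\rho')$ is a constant of absolute value $1$.

The representation $\rho'$ has a Howe vector of level $0$. On $\GL_{n'}(\CO)$, its Whittaker function $W$ is the Bessel function of a cuspidal representation of $\GL_{n'}(\ff)$; see \cite{Y}. So $|W(h^{-1})|=|W(h)|$ on that group. By Eq.\eqref{eq11} and Corollary \ref{cor25},
$$\tilde\Psi(s,W,W')=\gamma(s,\rho')^rq^{-r(n'-r-1)/2}\,\mathrm{vol}(U_r\backslash U_rK_{0,0+})\,W'(z1_r)$$
for all generic $\tau$ of rank $r\le m$ and all $W'\in\CW(\tau,\psi^{-1})$ fixed by $K_{0,0+}$. The right side is the integral of $W'$ against a function supported on $U_rzK_{0,0+}$. By (G4), that function is $g\mapsto W\left(\begin{smallmatrix}&1_{n'-r}\\g&\end{smallmatrix}\right)$. Therefore
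$$|W(h_r)|=q^{-r(n'-r-1)/2}\quad\text{for}\quad h_r=\begin{pmatrix}&1_{n'-r}\\z1_r&\end{pmatrix},\quad1\le r\le m.$$
Since $h_m^{-1}=z^{-1}h_{n'-m}$, we get $m(n'-m-1)=(n'-m)(m-1)$. So $n'=2m$, a contradiction.
\end{proof}

\subsection{The local converse theorem}
\begin{thm}\label{thm44}
Let $\pi,\pi'$ be generic representations of $H$ with the same central character, and put $d=d(\pi)$. Let $x=a/b\ge0$ be in lowest terms with $b\le m$. Assume one of the following:
\begin{enumerate}
\item $x\ge d$, and moreover $q>2$ or $2b\le m$ or $N\le m+b+1$;
\item $d$ has denominator greater than $m$, $x=d^-$, and moreover $q\notin\{2,4\}$ or $N\le6$.
\end{enumerate}
If $\gamma(s,\pi\times\tau)=\gamma(s,\pi'\times\tau)$ for all $\tau\in\CT(x)$, then $\pi\cong\pi'$.
\end{thm}
Theorem \ref{thm01} is the case $x=D_N(d)$.
\begin{proof}
By (U1) and (U2), it suffices to show that $\Pi\cong\Pi'$. We first remove the members of $\CT(x)$ from the cuspidal supports, as in \cite{JNS}. By (G1), the order of $\gamma(s,\Pi\times\tilde\tau)$ at $s=0$ is the multiplicity of $\tau$ in the support of $\Pi$ minus that of $\tau|\det|$. Summing over the twists $\tau|\det|^i$ with $i\ge0$, we see that each $\tau\in\CT(x)$ has the same multiplicity in the supports of $\Pi$ and $\Pi'$.

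No fraction of denominator at most $m$ lies in $(x,d]$. So every member of the support of $\Pi$ of rank at most $m$ lies in $\CT(x)$. If there is no other member, the two supports are equal. Otherwise there is exactly one other member $\sigma$, and its rank $n$ satisfies $m<n\le N$. Let $\pi_1'$ be the generic representation of $G_n$ whose support is the part of the support of $\Pi'$ outside $\CT(x)$. Cancelling the common members shows that $\sigma$ and $\pi_1'$ satisfy Eq.\eqref{eq41}.

In case (1) we have $d(\sigma)\le x$. In case (2) we have $d(\sigma)=d$, and the denominator of $d$ is $n$, since it divides $n$ and exceeds $m$. If in this case $x=0$, then $d=1/n$. Propositions \ref{prop42} and \ref{prop43} give $\sigma\cong\pi_1'$. So the two supports are equal, and $\Pi\cong\Pi'$.
\end{proof}

\section{Optimality of the bound}
We keep the notation of \S\ref{sec3}. The entry in position $(n,b)$ identifies the group $I^1/I^2(P\cap I^1)$ with $\ff$. Call two representations $\sigma,\sigma'$ containing $\psi_\beta$ a \emph{close pair} if $\omega_\sigma=\omega_{\sigma'}$, $\gamma(s,\sigma)=\gamma(s,\sigma')$, and $V'\cong V\otimes\nu$ as representations of $I^1$ for a nontrivial character $\nu$ of $I^1/I^2(P\cap I^1)$.

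\begin{prop}\label{prop51}
If $\sigma,\sigma'$ is a close pair, then $\sigma\not\cong\sigma'$, and $\gamma(s,\sigma\times\tau)=\gamma(s,\sigma'\times\tau)$ for every supercuspidal $\tau$ of rank less than $n$ and depth less than $d^-$.
\end{prop}
\begin{proof}
An isomorphism $V\otimes\nu\to V'$ commutes with $P\cap I^1$, so by Lemma \ref{lem31} it is a multiple of $A$. Thus $\sigma''=\nu\sigma$ on $I^1$. If $\sigma$ and $\sigma'$ were isomorphic, $A$ would be an isomorphism of representations, and $\nu$ would be trivial.

By Lemma \ref{lem32} with $j=1$, the ratio of the $\gamma$-factors is $\Gamma(1)$ for every generic representation of rank $n-1$ and depth less than $d^-$. Taking a support of trivial characters gives $\Gamma(1)=1$. Now take the support formed by $\tau$ and trivial characters.
\end{proof}

\subsection{Close pairs for $\GL_n$}
\begin{lem}\label{lem52}
If $q>2$, there is a close pair of depth $d$.
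\end{lem}
\begin{proof}
For $\xi\in E^\times$ of valuation $a-k$, put
$$\nu(g)=\psi(-\xi g_{n,b}),\qquad Y_0=\xi\beta^{-1}e_{b,n},\qquad h=1+Y_0\in I^{k-1}.$$
Then $\nu$ is a nontrivial character of $I^1/I^2(P\cap I^1)$, which we extend trivially to $Z$. For $g=1+Y\in I^1$,
\begin{equation}\label{eq51}
\psi_\beta(hgh^{-1}g^{-1})=\psi(\tr((\beta Y_0-Y_0\beta)Y))=\nu(g)^{-1}\nu(\beta g\beta^{-1}).
\end{equation}
Put $z=(\beta h)^n\beta^{-n}$. Then $z\in(1+Y_1)I^k$, where $Y_1=\sum_{i=1}^n\beta^iY_0\beta^{-i}$ is an element of $L$ with $n\val_d(Y_1)=k-1$. So $z\notin I^k$, and $z$ is central in $I^1$ modulo the kernel of $\psi_\beta$.

Let $p$ be the characteristic of $\ff$. We have $z^p\in(1+Y_1)^pI^{k+1}$, so $z^p\in I^{k+1}$ unless $p=k=2$. In that case $z^2\in I^k$, and $\psi_\beta(z^2)=\psi(\tr\beta Y_1^2)$ is an additive character of the residue class of $\xi\varpi^{k-a}$. As $q>2$, we can choose $\xi$ to make it equal to $1$. In all cases $\psi_\beta$ extends to a character of $\langle z\rangle I^k$ which is trivial on $z$. Choose $\sigma$ containing this character. Then $z$ acts trivially on $V$.

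Define a second action of $\bJ$ on $V$ by
$$\sigma'(g)=\nu(g)\sigma(g)\quad(g\in ZI^1),\qquad\sigma'(\beta)=\sigma(\beta h).$$
It is a representation, by Eq.\eqref{eq51} and the relation $\sigma(\beta h)^n=\sigma(\beta^n)$. Let $\sigma'$ also denote its compact induction to $G_n$. By Lemma \ref{lem31}, we can normalize its Whittaker functional so that $A$ is the identity on $V$.

It remains to prove that $\gamma(s,\sigma)=\gamma(s,\sigma')$. Let $W$ and $W^\prime$ be the Whittaker functions of $v_d$ in $\sigma$ and $\sigma'$. By Eq.\eqref{eq11} and Corollary \ref{cor25}, we must compare their Mellin transforms along the matrices $g_y=\beta^{-1}\diag(y,1_{n-1})$, $y\in E^\times$. We have $g_y=y\diag(y^{-1}1_{n-1},1)\beta^{-1}$. By Lemma \ref{lem24}, both functions vanish at $g_y$ unless $y\in1+\CP$, and then $W'(g_y)=W(h^{-1}g_y)$. If $b>1$, then $h=1+\xi e_{b-1,n}\in U$ and $\psi(h)=1$. If $b=1$, then $h^{-1}g_y=g_{y/y_0}$ with $y_0=1+\xi/c\in1+\CP$. In both cases the two transforms are equal.
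\end{proof}

\subsection{Conjugate self-dual close pairs}
\begin{lem}\label{lem53}
Let $E/F$ be a quadratic extension of $p$-adic fields with $q_F>2$. Let $\sigma$ be a conjugate self-dual supercuspidal representation of $G_n$ of depth $d$. Then there is a close pair of depth $d$ whose members are conjugate self-dual of the same sign as $\sigma$.
\end{lem}
\begin{proof}
There is a unit $\delta$ with $\psi(\bar y)=\psi(-\delta y)$ for all $y\in E$, and $\delta\bar\delta=1$. The involution $(g^*)_{ij}=\delta^{j-i}\bar g_{ij}$ preserves $U$, $P$ and each $I^j$, and inverts $\psi$ on $U$. The conjugate dual $\rho^*$ of a representation $\rho$ is the contragredient of $g\mapsto\rho(g^*)$. Since $U(d)\subset I^1$, Lemma \ref{lem22} shows that $\beta$ is the only Hessenberg stratum of level $d$ in $\sigma$. As $\sigma^*\cong\sigma$, the involution inverts $\psi_\beta$.

Let $\mathcal X$ be the group of characters of $I^1/I^2(P\cap I^1)$ which are inverted by the involution. We claim that $|\mathcal X|=q_F$. If $E/F$ is unramified, this holds because the involution is semilinear on a line over $\ff$. If $E/F$ is ramified and $p=2$, the involution is trivial on this line, and every character is its own inverse. If $E/F$ is ramified and $p$ is odd, then $\delta\equiv-1\pmod\CP$, so the involution multiplies the leading term of an entry $g_{ij}$ by $(-1)^{\val(g_{ij})+j-i}$. Since it inverts $\psi_\beta$ on the entry $(n,1)$, which has valuation $k$, we get $k\equiv n\pmod 2$. So both are odd. The entry $(n,b)$ has valuation $k-a$, and $k-a+b-n\equiv kb-an=1\pmod2$. So the involution is $-1$ on the line. This proves the claim.

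For $\nu\in\mathcal X$, choose $\rho$ with central character $\omega_\sigma$ whose $\psi_\beta$-eigenspace is $V\otimes\nu$ as a representation of $I^1$. The eigenspaces of $\rho$ and $\rho^*$ are isomorphic under $ZI^1$. Since $k$ is prime to $n$, every character of $\bJ/ZI^1$ comes from an unramified character of $G_n$. Hence $\rho^*\cong\rho\chi^2$ with $\chi$ unramified, and $\sigma_\nu=\rho\chi$ is conjugate self-dual.

Let $\eta=(-1)^{\val}$, and let $\epsilon(\cdot)$ be the $\epsilon$-factor at $s=1/2$ for a fixed nontrivial additive character of $E$ which is trivial on $F$. By \cite[\S5]{GGP}, it is $\pm1$ on conjugate self-dual representations and $1$ on conjugate orthogonal ones. The central character of $\sigma_\nu$ is $\omega_\sigma$ or $\omega_\sigma\eta$. We are free to replace $\sigma_\nu$ by $\sigma_\nu\eta$.

If $n$ is odd, we arrange that $\omega_{\sigma_\nu}=\omega_\sigma$. The sign is that of the central character, so it is the sign of $\sigma$. As $|\mathcal X|\ge3$, two of the $\sigma_\nu$ have the same $\epsilon$-factor, and they form a close pair.

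If $n$ is even, then $k$ is odd, and twisting by $\eta$ changes the sign of $\epsilon$. We arrange that $\epsilon(\sigma_\nu)=\epsilon(\sigma)$. Two of the $\sigma_\nu$ then have the same central character, and they form a close pair. If $E/F$ is unramified, twisting by $\eta$ exchanges the two signs of self-duality, so the sign is given by $\epsilon$. If $E/F$ is ramified, twisting by $\eta$ preserves the sign, so none of these representations is conjugate orthogonal. In both cases $\sigma_\nu$ has the sign of $\sigma$.
\end{proof}

\begin{thm}\label{thm54}
Suppose that $q_F>2$, and let $d$ be the depth of a generic representation of $H$, with $D_N(d)>0$. There are non-isomorphic generic representations of $H$ of depth $d$ which have the same central character, and the same $\gamma$-factors against all supercuspidal $\tau$ of rank at most $m$ and depth less than $D_N(d)$.
\end{thm}
\begin{proof}
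Write $d=k/n$ in lowest terms. We specify the representations by the cuspidal support of $\Pi$, using (U1) and (U3) in the unitary case.

Let $n\le m$. Take a unitary supercuspidal $\rho$ of rank $n$ and depth $d$. Let $\rho^*$ be its conjugate dual, or its contragredient if $H=\GL_N(E)$. For unitary unramified $\chi$, consider the support $\{\rho\chi,\rho^*\chi^{-1},1,\dots,1\}$. This gives infinitely many representations with the same central character. By (G2), their $\gamma$-factors against a twist of depth less than $d$ do not depend on $\chi$.

Let $n>m$. Then $k\ge2$, since $D_N(1/n)=0$. A twist of rank at most $m$ and depth less than $D_N(d)$ has depth less than $d^-$, because for $b>m$ the interval $[d^-,d^+)$ contains no fraction of denominator at most $m$. By Proposition \ref{prop51}, it suffices to complete both members of a close pair by the same characters. For $\GL_N(E)$, use Lemma \ref{lem52} and add $N-n$ trivial characters.

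For $\RU(N)$, take a generic representation of depth $d$. Since $2n>N$, its parameter has a unique irreducible constituent $\sigma$ of depth $d$. This constituent has dimension $n$ and is conjugate self-dual of sign $(-1)^{N-1}$. Apply Lemma \ref{lem53} and add $N-n$ trivial characters, replacing one of them by $\omega_\sigma$ if $N$ is even and $n$ is odd. The two resulting parameters have sign $(-1)^{N-1}$ and depth $d$.
\end{proof}

\subsection{The residue fields with $2$ and $4$ elements}
\begin{thm}\label{thm55}
Let $q\in\{2,4\}$. There are non-isomorphic supercuspidal representations of $\GL_7(E)$ of depth $11/7$ which have the same central character, and the same $\gamma$-factors against all supercuspidal $\tau$ of rank at most $3$ and depth at most $D_7(11/7)=3/2$.
\end{thm}
\begin{proof}
Here $(k,n,a,b,j_0)=(11,7,3,2,3)$, and $\varpi_L=\varpi^{-3}\beta^{-2}$ generates the maximal ideal $\CP_L$ of $L$. The substitution $t=\varpi_L$ identifies $(1+\CP_L)/(1+\CP_L^4)$ with the group of polynomials $1+f_1t+f_2t^2+f_3t^3$ modulo $t^4$. The first and third power sums $(f_1,\,f_1^3+f_1f_2+f_3)$ map this group homomorphically onto $\ff^2$. The images of the elements $1+ut$ generate a subgroup of order at most $2^{q-1}<q^2$. So there is a nontrivial character $\nu$ of $(1+\CP_L)/(1+\CP_L^4)$ which is trivial on all $1+ut$. Extend it to $L^\times$, trivially on $E^\times$ and on $\beta$, and then to $L^\times I^6$, trivially on $I^6$.

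By \cite{Ca}, the character $\psi_\beta$ of $I^6$ extends to a character $\Lambda$ of $L^\times I^6$, and $\sigma=\ind\Lambda$ and $\sigma'=\ind(\Lambda\nu)$ are irreducible. They have the same central character. Their Whittaker models contain the functions supported on $UL^\times I^6=U(P\cap I^6)L^\times$ with values $\psi(u)\Lambda(g)$ and $\psi(u)\Lambda(g)\nu(g)$ at $ug$. The last row of a matrix in this set determines its factor in $L^\times$. So the two functions agree on $P$ and on the matrices $\left(\begin{smallmatrix}&1_6\\y&\end{smallmatrix}\right)$, where that factor lies in $E^\times\beta^{-1}$. For $\tau=1$, the integral $\Psi$ of either function is a positive volume. By Eq.\eqref{eq11}, $\gamma(s,\sigma)=\gamma(s,\sigma')$.

Realize $V$ and $V'$ as spaces of functions on $I^1$, induced from $(1+\CP_L)I^6$. Each $g\in I^1$ can be written uniquely as
$$g=z_1p_1=z_2p_2,\qquad z_1,z_2\in1+\CP_L,\quad p_1\in P,\quad p_2\in P^t.$$
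Multiplication by $\nu(z_1)$ and by $\nu(z_2)$ are maps $V\to V'$ commuting with $P\cap I^1$ and with $P^t\cap I^1$, respectively. By Lemma \ref{lem31}, $C$ is a constant times multiplication by $\nu(z_2/z_1)$.

Let $\alpha$ be the upper left block of size $6$ of $g^{-1}\beta g$, and let $Q$ be its characteristic polynomial. Since $S\subset I^8$, the functions in $V$ supported on $(1+\CP_L)I^6g$ lie in $V_\alpha$. The polynomial $Q(X)$ is the $(7,7)$ entry of $g^{-1}\adj(X-\beta)g$, and hence of $z_1^{-1}\adj(X-\beta)z_2$. Modulo $X^7-c$ we have $\adj(X-\beta)\beta\equiv X\adj(X-\beta)$, and the $(7,7)$ entry of $\adj(X-\beta)$ is $X^6$. Therefore
$$z_2/z_1=\beta^{-6}Q(\beta)=\sum_ia_i\beta^{-i},\qquad\text{where }\det(1-T\alpha)=\sum_ia_iT^i.$$
The valuation of $a_i\beta^{-i}$ in $L$ is $7(\val(a_i)+3i/2)+i/2$. For $i\ge1$, this is at least $4$ unless $\val(a_i)=-3i/2$. So $z_2/z_1\equiv f_\alpha(\varpi_L)\pmod{\CP_L^4}$, and $C$ acts on $V[f]_3$ by $\Gamma(1)\nu(f)$.

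In particular $C$ is not a scalar, so $\sigma\not\cong\sigma'$. Since $\gamma(s,\sigma)=\gamma(s,\sigma')$, Lemma \ref{lem32}(3) gives $\Gamma(1)=1$. If $\tau$ has rank at most $3$ and depth at most $3/2$, then $f_{\tilde\tau}$ has degree at most $1$, so $\nu(f_{\tilde\tau})=1$. Completing $\tau$ by trivial characters and applying Lemma \ref{lem32}(3) again, we get $\gamma(s,\sigma\times\tau)=\gamma(s,\sigma'\times\tau)$.
\end{proof}

\end{document}
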